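\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\cA}{{\mathscr A}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost finiteness from a single F{\o}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Szab{\'o} proved that a free action of a countable amenable group on a
compact metrizable space is almost finite in measure exactly when it has the small
boundary property, and is almost finite exactly when it also has comparison, or
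merely $m$-comparison for some $m$. We give a short self-contained proof. The towers
are obtained from one F{\o}lner set by one greedy pass through an open cover of the
space. This replaces both the multiscale Ornstein--Weiss tiling argument and the
passage to a zero-dimensional extension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the ergodic theory of amenable groups rests on the theorem of Ornstein and
Weiss \cite{OrnWei87} that a free probability-measure-preserving action can be cut,
up to a set of small measure, into towers whose shapes are F{\o}lner sets. For an
action on a compact space one wants the towers to be open, and the part left over has
to be small for all invariant measures at once. If one also asks that the levels have
small diameter, the resulting property is {\it almost finiteness in measure}. The
stronger property of {\it almost finiteness} requires that the leftover part can be
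moved, piece by piece, into a small fraction of the levels. It was introduced by
Matui in the zero-dimensional setting \cite{Mat12} and in general by Kerr
\cite{Ker20}, who showed that for free minimal actions of infinite groups it makes
the crossed product $\cZ$-stable.

Kerr and Szab{\'o} \cite{KerSza20} characterized both properties in terms of
comparison and the small boundary property of \cite{ShuWei91,LinWei00}. Our purpose
is to give a simpler proof of their characterization, which consists of the following
two statements. They are Theorems~5.6 and 6.1 of \cite{KerSza20}, the second being,
for infinite groups, Theorem~A of that paper.

\begin{theoremi}[Theorem~\ref{T-measure}]\label{T-A}
For free actions of a countable amenable group on compact metrizable spaces, almost
finiteness in measure and the small boundary property coincide.
\end{theoremi}

\begin{theoremi}[Theorem~\ref{T-main}]\label{T-B}
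The following conditions on a free action of a countable amenable group on a compact
metrizable space are equivalent:
\begin{enumerate}
\item almost finiteness,
\item the small boundary property together with comparison,
\item the small boundary property together with $m$-comparison for some $m\geq 0$.
\end{enumerate}
\end{theoremi}

\noindent
These results are still the route from comparison to almost finiteness. Glasner and
Liu \cite{GlaLiu26} have recently proved comparison for all actions of countably
infinite amenable groups on zero-dimensional compact spaces, and it is through
Theorem~\ref{T-B} that they obtain almost finiteness in the free metrizable case.

The difficulty in both theorems is the construction of the towers. In
\cite{KerSza20} this is done first for zero-dimensional spaces, by the Banach density
form of the Ornstein--Weiss argument \cite{DowHucZha19,CJKMST18}. One runs through
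the translates $Fx$ of a F{\o}lner set $F$ and accepts a translate when a proportion
$1-\eps$ of it is still uncovered, so that the uncovered part is again F{\o}lner.
Such a pass is only guaranteed to cover a proportion $\eps$ of the space. It is
therefore repeated with about $\eps^{-1}\log (1/\eps )$ F{\o}lner sets of widely
separated scales, while the invariance and density of the covered set are tracked
from each scale to the next. The towers are then carried over to a general space by
building a zero-dimensional extension which is one-to-one almost everywhere for every
invariant measure.

We instead accept a translate as soon as more than a proportion $\eps$ of it is
uncovered. One pass then covers all but $\eps$ of the space. The pieces it produces
need not be F{\o}lner. However, their boundaries are made up of parts of the
boundaries of the accepted translates, and the base points of these translates have
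measure at most $1/(\eps |F|)$. Since $F$ can be chosen after $\eps$, the pieces are
F{\o}lner on average, and we may throw away those which are not. Whether a piece is
thrown away depends only on its shape, so the same towers serve every invariant
measure. No extension is needed either, since the construction uses only finitely
many Boolean operations and translations, and these preserve the property of having
null boundary. The argument, which is Proposition~\ref{P-castle}, takes the place of
the tiling theory in Section~3 of \cite{KerSza20} and the extension theory in
Sections~4 and 5 there.

Our recursion is that of \cite{CJKMST18} and Lemma~3.11 of \cite{KerSza20} with the
threshold reversed. The contribution here is to show that, after this reversal, a
boundary count makes all further scales unnecessary. Counts of this kind are familiar
in the theory of hyperfiniteness. They occur in the exhaustion argument of Connes,
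Feldman, and Weiss \cite{ConFelWei81} (see also \cite{Mar}), in Schramm's random
selection of finite sets \cite{Sch08}, and, closest to our use, in Lov{\'a}sz's
greedy rounding of fractional partitions \cite{Lov20}. In each of these a single
measure is fixed. Elek and Tim{\'a}r \cite{EleTim24} also build partitions at one
scale, in the wider setting of uniformly amenable Borel graphs, with boundaries that
are small on average over all orderings of a colouring. To get one F{\o}lner packing
that serves all invariant measures they add a packing principle and a process of
repeated local improvement.

The remaining steps, namely the recovery of small boundaries from towers and the
comparison arguments of Section~\ref{S-comparison}, follow the ideas of Theorems~5.5
and 6.1 of \cite{KerSza20} and Theorem~9.2 of \cite{Ker20}. We have reduced them to
one compactness lemma and one rearrangement lemma, and we prove them in full. Apart
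from the F{\o}lner property, the only outside facts we use are the weak$^*$
compactness of the set of probability measures and the portmanteau theorem.

\section{General terminology and notation}\label{S-notation}

We fix a countable amenable group $G$ and a free continuous action
$G\curvearrowright X$ on a nonempty compact space with compatible metric $d$. The set
of invariant Borel probability measures is denoted by $M_G (X)$. For a closed set
$C\subseteq X$ and $r>0$ we put $C^r = \{ x\in X : d(x,C)\leq r \}$, with
$\emptyset^r = \emptyset$.

The letter $K$ always stands for a nonempty finite subset of $G$. A finite set
$S\subseteq G$ is {\it $(K,\delta )$-invariant} if $|KS\Delta S| < \delta |S|$. Since
$|tS\Delta S| = 2|tS\setminus S|$ for all $t\in G$, we have
\begin{equation}\label{E-invariance}
\frac12 \max_{t\in K} |tS\Delta S| \leq |KS\Delta S|
\leq 2\sum_{t\in K} |tS\setminus S| .
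\end{equation}
For $\mu\in M_G (X)$ and a Borel set $A\subseteq X$, freeness and invariance give
\begin{equation}\label{E-average}
\int_X |A\cap Sx| \, d\mu (x) = |S| \mu (A) .
\end{equation}

Given $V\subseteq X$ and a finite $S\subseteq G$, we call $(V,S)$ a {\it tower} with
{\it base} $V$ and {\it shape} $S$ if its {\it levels} $sV$, $s\in S$, are pairwise
disjoint. A {\it castle} is a finite family $\{ (V_i ,S_i ) \}_{i\in I}$ of towers
all of whose levels are pairwise disjoint, and its {\it remainder} is the complement
of their union. It is {\it open} if the bases are open, in which case the remainder
is closed. By a {\it $(K,\delta )$-castle} we mean an open castle with
$(K,\delta )$-invariant shapes and levels of diameter less than $\delta$.

We say that a set $A$ {\it fits into} a set $B$ if $A$ is covered by finitely many
open sets $U$ which have pairwise disjoint translates $s_U U\subseteq B$, where
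$s_U \in G$. For Borel sets this forces $\mu (A)\leq \mu (B)$ for all
$\mu\in M_G (X)$. The relation $A\prec_m B$ means that each closed subset of $A$ is a
union of $m+1$ sets which fit into $B$, and $\prec$ stands for $\prec_0$. The action
\begin{itemize}
\item has the {\it small boundary property} if the open sets $U$ with
$\mu (\partial U) = 0$ for all $\mu\in M_G (X)$ form a basis;

\item has {\it $m$-comparison} (for $m=0$, {\it comparison}) if $A\prec_m B$ whenever
$A$ and $B$ are nonempty open sets with $\mu (A) < \mu (B)$ for all $\mu\in M_G (X)$;

\item is {\it almost finite in measure} if for all $K$ and $\delta ,\eps > 0$ there
is a $(K,\delta )$-castle whose remainder $R$ satisfies $\mu (R)\leq\eps$ for all
$\mu\in M_G (X)$;

\item is {\it almost finite} if for all $K$, $\delta > 0$, and $n\in\Nb$ there are a
$(K,\delta )$-castle $\{ (V_i ,S_i ) \}_{i\in I}$ with remainder $R$ and sets
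$S_i' \subseteq S_i$ with $|S_i' | < |S_i |/n$ such that
$R\prec \bigsqcup_{i\in I} S_i' V_i$.
\end{itemize}

The following standard compactness argument (compare Lemma~3.3 and the proof of
Theorem~9.2 in \cite{Ker20}) turns inequalities for measures into counts along
orbits.

\begin{lemma}\label{L-compactness}
Let $C,E\subseteq X$ be closed sets, possibly empty, and let $c$ be a number such
that $\mu (C) + \mu (E) < c$ for all $\mu\in M_G (X)$. Then there are $K$ and $r>0$
such that
\[
|C^r \cap Sx| + |E^r \cap Sx| < (c-r)|S|
\]
for all $x\in X$ and all $(K,r)$-invariant $S$. In particular,
$\mu (C^r ) + \mu (E^r ) < c$ for all $\mu\in M_G (X)$.
\end{lemma}

\begin{proof}
Let $K_1 \subseteq K_2 \subseteq\dots$ exhaust $G$. If the first assertion fails,
then for every $n$ there are a $(K_n ,1/n)$-invariant set $S_n$ and a point $x_n$
such that the uniform probability measure $\mu_n$ on $S_n x_n$ satisfies
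$\mu_n (C^{1/n} ) + \mu_n (E^{1/n} ) \geq c - 1/n$. Let $\mu$ be the weak$^*$ limit
of a subsequence. It is invariant, because $|tS_n \Delta S_n |/|S_n | \to 0$ for
every $t\in G$ by \eqref{E-invariance}. The portmanteau theorem gives
$\mu (C^r ) + \mu (E^r ) \geq c$ for every $r>0$, and letting $r\to 0$ contradicts
the hypothesis. The second assertion follows from the first by \eqref{E-average}.
\end{proof}

\begin{remark}
In \cite{KerSza20} almost finiteness in measure is phrased in terms of Banach
density, the requirement on the remainder being that
$\overline{D} (R) := \inf_S \sup_x |R\cap Sx|/|S|$ is at most $\eps$, where $S$ runs
over the nonempty finite subsets of $G$. This is the same as ours, since for closed
$R$ we have $\overline{D} (R) = \sup_{\mu\in M_G (X)} \mu (R)$ by \eqref{E-average}
and Lemma~\ref{L-compactness} with $E = \emptyset$.
\end{remark}

\section{The small boundary property and castles from one F{\o}lner set}

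The aim of this section is Theorem~\ref{T-measure}. We begin with the construction
described in the introduction.

\begin{proposition}\label{P-castle}
Assume the small boundary property. Given $K$ and $\delta ,\eps > 0$, let
$F\subseteq G$ be any nonempty finite set with
\begin{equation}\label{E-F}
\sum_{t\in K} |tF\Delta F| \leq \frac{\delta\eps^2}{2} |F| .
\end{equation}
Then there is a $(K,\delta )$-castle whose shapes are subsets of $F$ with more than
$\eps |F|$ elements and whose remainder has measure at most $2\eps$ for every
$\mu\in M_G (X)$.
\end{proposition}

\begin{proof}
The Borel sets whose boundaries are null for all invariant measures form a
$G$-invariant algebra $\cA$. By freeness, compactness, and the small boundary
property, we can cover $X$ by sets $U_1 , \dots , U_n \in\cA$ such that each
$(U_k ,F)$ is a tower with levels of diameter less than $\delta$. Starting from
$R_0 = X$, define for $k=1,\dots ,n$
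\[
B_k = \{ x\in U_k : |R_{k-1} \cap Fx| > \eps |F| \} ,
\qquad
R_k = R_{k-1} \setminus FB_k .
\]
Partition $B_k$ into the sets
\[
V_{k,S} = \{ x\in U_k : R_{k-1} \cap Fx = Sx \} ,
\qquad S\subseteq F, \quad |S| > \eps |F| .
\]
Each $V_{k,S}$ is a Boolean combination of $U_k$ and the sets $s^{-1} R_{k-1}$ for
$s\in F$, so by induction all of the sets just defined lie in $\cA$. As $(U_k ,F)$ is
a tower, for fixed $k$ the sets $sV_{k,S}$ with $s\in S$ are pairwise disjoint, and
their union is $R_{k-1} \cap FB_k = R_{k-1} \setminus R_k$. Hence the towers
$(V_{k,S} ,S)$, taken over all $k$ and $S$, form a castle with remainder $R_n$. Let
$\mu\in M_G (X)$.

\smallskip
\noindent{\it The remainder and the bases are small.}
Let $x\in X$, say $x\in U_k$. If $x\in B_k$ then $Fx$ misses $R_k$, and otherwise
$|R_{k-1} \cap Fx| \leq \eps |F|$. In both cases $|R_n \cap Fx| \leq \eps |F|$, and
so $\mu (R_n )\leq\eps$ by \eqref{E-average}. Since every shape has more than
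$\eps |F|$ elements, we also have
\begin{equation}\label{E-bases}
\eps |F| \sum_{k} \mu (B_k ) \leq \sum_{k,S} |S| \mu (V_{k,S} ) \leq 1 .
\end{equation}

\smallskip
\noindent{\it The shapes are F{\o}lner on average.}
Fix $t\in K$. We claim that
\begin{equation}\label{E-boundary}
sV_{k,S} \subseteq \bigcup_{j=1}^n (F\Delta t^{-1} F) B_j
\qquad\text{whenever } s\in S \text{ and } ts\notin S .
\end{equation}
Let $x\in V_{k,S}$. If $ts\notin F$, then $sx\in (F\setminus t^{-1} F)B_k$. If
$ts\in F\setminus S$, then $sx$ lies in $R_{k-1} = X\setminus\bigcup_{j<k} FB_j$ and
$tsx$ does not, so for some $j<k$ we have
\[
sx \in t^{-1} FB_j \setminus FB_j \subseteq (t^{-1} F\setminus F)B_j .
\]
This proves the claim. The levels in \eqref{E-boundary} are pairwise disjoint, and
the tower $(V_{k,S} ,S)$ has $|tS\setminus S|$ of them. Using \eqref{E-bases} we get
\[
\sum_{k,S} |tS\setminus S| \, \mu (V_{k,S} )
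\leq |F\Delta t^{-1} F| \sum_{j} \mu (B_j )
\leq \frac{|tF\Delta F|}{\eps |F|} .
\]
Summing over $t\in K$ and applying \eqref{E-invariance} and \eqref{E-F} yields
\begin{equation}\label{E-total}
\sum_{k,S} |KS\Delta S| \, \mu (V_{k,S} ) \leq \delta\eps .
\end{equation}

\smallskip
Now discard the towers with $|KS\Delta S| \geq \delta |S|$. By \eqref{E-total} their
levels have total measure at most $\eps$. Replace each remaining base by its
interior, which removes only a null set because the bases lie in $\cA$. The result is
a $(K,\delta )$-castle which does not depend on $\mu$ and whose remainder has
$\mu$-measure at most $2\eps$.
\end{proof}

\begin{theorem}\label{T-measure}
The action is almost finite in measure if and only if it has the small boundary
property.
\end{theorem}

\begin{proof}
Amenability provides sets satisfying \eqref{E-F}, so Proposition~\ref{P-castle} gives
the ``if'' direction.

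Suppose that the action is almost finite in measure. Let $x\in X$ and $r_0 > 0$, and
let $W_0$ be the open ball of radius $r_0$ about $x$. Given an open set $W_{k-1}$ and
$r_{k-1} > 0$, take an open castle whose levels have diameter less than $r_{k-1} /2$
and whose remainder has measure less than $1/k$ for all $\mu\in M_G (X)$. Let $W_k$
be the union of $W_{k-1}$ and the levels which meet it. Every level is open and is
either contained in $W_k$ or disjoint from it, so $\partial W_k$ lies in the
remainder. Thus $\mu (\overline{W_k} ) + \mu (X\setminus W_k ) < 1 + 1/k$ for all
$\mu\in M_G (X)$, and Lemma~\ref{L-compactness} gives $0 < r_k \leq r_{k-1} /2$ with
\[
\mu \big( (\overline{W_k} )^{r_k} \setminus W_k \big) < 1/k
\qquad\text{for all } \mu\in M_G (X) .
\]
The open sets $W_k$ increase, and by the triangle inequality the closed sets
$N_k = (\overline{W_k} )^{r_k}$ decrease. Therefore $W = \bigcup_k W_k$ satisfies
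$W_k \subseteq W\subseteq N_k$, and hence $\partial W\subseteq N_k \setminus W_k$,
for every $k$. So $\partial W$ is null for all invariant measures. As $W$ is an open
neighbourhood of $x$ inside the closed ball of radius $2r_0$ about $x$, the small
boundary property follows.
\end{proof}

\section{Almost finiteness and comparison}\label{S-comparison}

Both nontrivial implications in Theorem~\ref{T-main} come down to moving levels
within the towers of a castle, and we record this step first.

\begin{lemma}\label{L-move}
Let $\{ (V_i ,S_i ) \}_{i\in I}$ be an open castle, and for each $i$ let
$P_{i,0} , \dots , P_{i,m}$ and $Q_i$ be subsets of $S_i$ with
$\sum_{j=0}^m |P_{i,j} | \leq |Q_i |$. If $A_j$ fits into $\bigsqcup_i P_{i,j} V_i$
for $j=0,\dots ,m$, then $A_0 \cup\dots\cup A_m$ fits into $\bigsqcup_i Q_i V_i$.
\end{lemma}

\begin{proof}
For each $i$ choose injections $\varphi_{i,j} : P_{i,j} \to Q_i$ with pairwise
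disjoint images. For each $j$ take a finite cover of $A_j$ by open sets $U$ with
disjoint translates $s_U U\subseteq \bigsqcup_i P_{i,j} V_i$. Cut each such $U$ into
the open pieces $U\cap s_U^{-1} tV_i$ for $i\in I$ and $t\in P_{i,j}$, and translate
this piece by $\varphi_{i,j} (t)t^{-1} s_U$ into the level $\varphi_{i,j} (t)V_i$.
Pieces with different triples $(i,j,t)$ land in different levels. Pieces with the
same triple have disjoint images because the sets $s_U U$ are disjoint.
\end{proof}

\begin{theorem}\label{T-main}
The following conditions on the action are equivalent:
\begin{enumerate}
\item almost finiteness,
\item the small boundary property together with comparison,
\item the small boundary property together with $m$-comparison for some $m\geq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The remainder $R$ in the definition of almost finiteness is
closed, so it fits into $\bigsqcup_i S_i' V_i$, and therefore $\mu (R)\leq 1/n$ for
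all $\mu\in M_G (X)$. Theorem~\ref{T-measure} then gives the small boundary property.

For comparison, let $A$ and $B$ be open sets with $\mu (A) < \mu (B)$ for all
$\mu\in M_G (X)$, and let $C\subseteq A$ be closed. Apply Lemma~\ref{L-compactness}
to $C$, $E = X\setminus B$, and $c=1$ to obtain $K$ and $r$. By (i) there are a
$(K,r)$-castle $\{ (V_i ,S_i ) \}_{i\in I}$, whose bases we may take to be nonempty,
and sets $S_i' \subseteq S_i$ with $|S_i' | < r|S_i |$ such that the remainder $R$
fits into $\bigsqcup_i S_i' V_i$. Put
\[
P_i = \{ s\in S_i : sV_i \cap C \neq\emptyset \} ,
\qquad
Q_i = \{ s\in S_i : sV_i \subseteq B \} .
\]
For $x\in V_i$ the bound on diameters gives $P_i x\subseteq C^r$ and
$(S_i \setminus Q_i )x \subseteq E^r$. Hence
$|P_i | + |S_i | - |Q_i | < (1-r)|S_i |$, and so $|P_i | + |S_i' | \leq |Q_i |$. The
open set $\bigsqcup_i P_i V_i$ fits into itself, so by Lemma~\ref{L-move} the set
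$R\cup\bigsqcup_i P_i V_i$, which contains $C$, fits into
$\bigsqcup_i Q_i V_i \subseteq B$. Thus $A\prec B$.

(ii)$\Rightarrow$(iii). Take $m=0$.

(iii)$\Rightarrow$(i). Let $K$, $\delta > 0$, and $n\in\Nb$ be given. If $G$ is
finite, Theorem~\ref{T-measure} provides a $(K,\delta )$-castle whose remainder has
measure less than $1/|G|$ for the uniform measure on each orbit. The remainder is
then empty and we take $S_i' = \emptyset$.

Suppose that $G$ is infinite, and set $q = (m+1)n+1$ and $\eps = 1/(10q)$. Any set
$F$ far enough along a F{\o}lner sequence satisfies both \eqref{E-F} and
$\eps |F| \geq q$. Proposition~\ref{P-castle} therefore gives a $(K,\delta )$-castle
$\{ (V_i ,S_i ) \}_{i\in I}$ with $|S_i | > q$ whose remainder $R$ satisfies
$\mu (R)\leq 1/(5q)$ for all $\mu\in M_G (X)$. As before we may assume that
$R\neq\emptyset$. Choose $P_i , S_i' \subseteq S_i$ with
\[
|P_i | = \bigg\lfloor \frac{|S_i |}{q} \bigg\rfloor \geq \frac{|S_i |}{2q} ,
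\qquad
|S_i' | = (m+1)|P_i | < \frac{|S_i |}{n} .
\]
For all $\mu\in M_G (X)$ the open set $B = \bigsqcup_i P_i V_i$ satisfies
\[
\mu (B) \geq \frac{1-\mu (R)}{2q} > \frac{1}{4q} > \mu (R) .
\]
By Lemma~\ref{L-compactness} with $E = \emptyset$, there is an open set
$A\supseteq R$ with $\mu (A) < 1/(4q)$ for all $\mu\in M_G (X)$. Then $A\prec_m B$ by
$m$-comparison, so $R$ is a union of $m+1$ sets which fit into $B$.
Lemma~\ref{L-move}, with $P_{i,j} = P_i$ and $Q_i = S_i'$, shows that
$R\prec\bigsqcup_i S_i' V_i$. The action is thus almost finite.
\end{proof}

\end{document}
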